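\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref,fullpage}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\sch}{\mathsf f}
\newcommand{\pde}{\mathcal P^d_{q,e}}
\newcommand{\pcirc}{\mathcal P^{\circ,d}_{q,e}}
\newcommand{\td}{^{\otimes d}}
\newcommand{\te}{^{\otimes e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
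\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Finite generation of quantum polynomial functors on $e$-Hecke pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buciumas and Ko proved that their category $\pde$ of quantum polynomial functors is finitely generated when the field has characteristic zero and $q$ is not a root of unity. We decide finite generation for every field and every $q$. If $\ell$ is the multiplicative order of $q^2$, then $\pde$ is finitely generated if and only if $d\leq 2$, or $\ell=1$, or $e<2\ell$. In all other cases it has infinitely many simple objects and no projective generator.
\end{abstract}

\maketitle

\section{Introduction}

Buciumas and Ko \cite{BK} introduced categories $\pde$ of quantum polynomial functors in order to compose such functors, which is not possible in the earlier quantization by Hong and Yacobi \cite{HY} of the strict polynomial functors of Friedlander and Suslin \cite{FS}. The purpose of this paper is to determine exactly when $\pde$ is the module category of a finite dimensional algebra.

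Fix a field $k$ and $q\in k^\times$. An $e$-Hecke pair is a polynomial representation $W$ of degree $e$ of some quantum general linear group. Its $R$-matrix makes $W\td$ a module over the braid group $\cB_d$. The objects of $\pde$ are the linear functors to finite dimensional vector spaces from the category whose objects are the $e$-Hecke pairs and whose morphisms are the $\cB_d$-maps $W\td\to W'{}\td$. One says that $\pde$ is finitely generated if some representable functor is a projective generator. It is then equivalent to the module category of a generalized Schur algebra.

Finite generation is known for $q=1$ by \cite{FS}, and for $e=1$ by \cite{HY} and \cite[Remark 6.17]{BK}. For general $e$, it is proved in \cite[Theorem 6.13]{BK} when $\operatorname{char}k=0$ and $q$ is not a root of unity. That proof rests on semisimplicity. In \cite[\S 8.1]{BK} the authors point out that the conclusion might survive at roots of unity, and they reduce the case $d=2$ to a question about Jordan blocks. Later work treats a two-parameter version of the theory \cite{BK2} and the Frobenius twist in the category of Hong and Yacobi \cite{Det25,Det26}. To our knowledge the question of \cite[\S 8.1]{BK} has remained open.

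Let $\ell\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q^2$. Our main result, Theorem \ref{thm:main}, is that over any field $\pde$ is finitely generated if and only if
\begin{equation}\label{eq:cond}
d\leq 2,\qquad\text{or}\qquad \ell=1,\qquad\text{or}\qquad e<2\ell .
\end{equation}
When \eqref{eq:cond} fails, $\pde$ has infinitely many simple objects and no projective generator of any kind. Buciumas and Ko also consider a category $\pcirc$, whose domain consists of the subquotients of $e$-th tensor powers of defining representations. In Theorem \ref{thm:circ} we show that it is the module category of a finite dimensional algebra if and only if \eqref{eq:cond} holds or $k$ is finite.

The sufficiency of \eqref{eq:cond} is the easier half. For $e<2\ell$ it follows from the argument of \cite{BK} and the theorem of Erdmann and Nakano \cite{EN01} that $q$-Schur algebras have finite representation type in this range. The necessity is not a formal consequence of infinite representation type, because $W\td$ can forget a great deal about $W$. For example, if $q=1$ and $\operatorname{char}k=p$, then the Schur algebras of large degree are wild, yet $\pde$ is finitely generated. We show that for $\ell\geq2$ three strands remember enough. The two commuting braids $T_1^2$ and $T_2T_1^2T_2$ recover the action of two Jucys--Murphy elements on a suitable projective module over a $q$-Schur algebra. In blocks of weight two, these elements generate an algebra with quotient $k[t_1,t_2]/(t_1,t_2)^2$, which has infinitely many indecomposable modules.

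Some of the ideas involved are well known. The description of Jucys--Murphy elements as double braidings, and the skein relation for a dual strand, can be found in \cite{Mor,Bru}. The infinite representation type of Hecke algebra blocks of weight at least two is due to Erdmann and Nakano \cite{EN02}, and Ariki, Iijima and Park \cite{AIP} analyze such blocks through idempotent truncations. The partitions in Section \ref{sec:hecke} were suggested by the categorical actions of Chuang and Rouquier \cite{CR}, although our proofs do not use them.

The paper is organized as follows. In Section \ref{sec:prelim}, we fix notation and translate finite generation into a statement about braid group modules. In Section \ref{sec:positive}, we prove that \eqref{eq:cond} is sufficient. In Section \ref{sec:three}, we extract Jucys--Murphy elements from the action of $\cB_3$. In Section \ref{sec:hecke}, we compute the endomorphism algebras that we need. In Section \ref{sec:rep}, we prove the two classification theorems and make some remarks on them.

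\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ and $e$ are positive integers and all modules over $k$-algebras are finite dimensional. If $\ell$ is finite, then it is invertible in $k$, being the order of an element of $k^\times$.

\subsection{Polynomial modules and $e$-Hecke pairs}

We refer to \cite{PW,Tak,Don,Mat} for the standard facts in this subsection. Let $V=V_n$ have basis $v_1,\dots,v_n$ and $R$-matrix
\[
R(v_i\otimes v_j)=\begin{cases} v_j\otimes v_i & i<j,\\ q\,v_i\otimes v_i & i=j,\\ v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j & i>j.\end{cases}
\]
It defines an action on $V^{\otimes r}$ of the Hecke algebra $\cH_r$, whose generators satisfy $(T_i-q)(T_i+q^{-1})=0$. We write operators on the left. The $q$-Schur algebra is $S_q(n;r)=\End_{\cH_r}(V^{\otimes r})$.

A \emph{module of rank $n$} is a finite dimensional comodule over the coordinate Hopf algebra of quantum $\mathrm{GL}_n$. These form a rigid monoidal category with a braiding $R_{A,B}$ extending $R$. A module is \emph{polynomial of degree $r$} if it comes from an $S_q(n;r)$-module, or equivalently if it is a subquotient of a direct sum of copies of $V^{\otimes r}$. Its weights then have nonnegative entries. As in \cite[Definition 2.7]{BK}, an \emph{$e$-Hecke pair} is a polynomial module of degree $e$ and any rank.

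Let $U=V^*$, with dual basis $v_j^*$ and structure maps $\ev:U\otimes V\to k$ and $\coev:k\to V\otimes U$. The quantum exterior power $\Lambda^r\subset V^{\otimes r}$, for $r\leq n$, is absolutely simple, and each $T_i$ acts on it by $-q^{-1}$. The determinant $D=\Lambda^n$ is one dimensional, and $\Lambda^{n-1}\cong U\otimes D$.

We write $\Omega_{A,B}=R_{B,A}R_{A,B}$ for the double braiding. The Jucys--Murphy element $L_j=T_{j-1}\cdots T_1T_1\cdots T_{j-1}$ acts on $V^{\otimes j}$ as $\Omega_{V^{\otimes (j-1)},V}$. If $a\in A_\alpha$ and $b\in B_\beta$ are weight vectors in polynomial modules, then the triangular form of $R$ gives
\begin{equation}\label{eq:triangular}
R_{A,B}(a\otimes b)\in q^{(\alpha,\beta)}\,b\otimes a+\sum_{\alpha'\neq\alpha}B_{\alpha+\beta-\alpha'}\otimes A_{\alpha'} ,
\end{equation}
and the extra terms vanish if $q^2=1$.

Suppose $n\geq r$, so that $\End(V^{\otimes r})=\cH_r$. For a composition $\alpha$ of $r$, let $\Gamma^\alpha\subset V^{\otimes r}$ be the submodule on which the $T_i$ belonging to the Young subgroup $S_\alpha$ act by $q$. It is a projective $S_q(n;r)$-module, and $\Hom(\Gamma^\alpha,M)$ is naturally the weight space $M_\alpha$. The Schur functor $\sch=\Hom(V^{\otimes r},-)$ takes values in right $\cH_r$-modules. It is exact, it is fully faithful on projectives, and
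\[
\sch\Gamma^\alpha=x_\alpha\cH_r,\qquad x_\alpha=\sum_{w\in S_\alpha}q^{l(w)}T_w .
\]
If $n\geq r+2$, there is an isomorphism
\begin{equation}\label{eq:ind}
\sch M\otimes_{\cH_r}\cH_{r+2}\xrightarrow{\ \sim\ }\sch(M\otimes V\otimes V),\qquad g\otimes a\mapsto (g\otimes1\otimes1)a .
\end{equation}
Indeed, this is clear for $M=V^{\otimes r}$. Both sides are exact in $M$ and have dimension $(r+1)(r+2)\dim\sch M$, so bijectivity passes to direct sums, submodules and quotients.

For $I\subset\{1,\dots,n\}$ and a polynomial module $W$, the \emph{truncation} $W_I$ is the sum of the weight spaces whose weights are supported on $I$.

\begin{lem}\label{lem:trunc}
Let $|I|=m\leq n$.
\begin{enumerate}
\item Truncation is an exact functor to polynomial modules of rank $m$, compatible with tensor products and braidings. In particular $(W_I)\td$ is a $\cB_d$-summand of $W\td$.
\item Every $e$-Hecke pair of rank $m$ is the truncation of one of rank $n$. Every subquotient of $V_m\te$ is the truncation of a subquotient of $V_n\te$.
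\item If $m\geq de$ and $W$ is an $e$-Hecke pair of rank $n$, then every indecomposable $\cB_d$-summand of $W\td$ occurs in $(W_I)\td$ for some $I$ of size $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $V_I$ with $V_m$, preserving the order of the basis. Then $R$ restricts to the $R$-matrix of $V_m$. If $\xi\in S=S_q(n;e)$ is the projection onto $V_m\te$, then $\xi S\xi=S_q(m;e)$ and $W_I=\xi W$. Compatibility with braidings holds for tensor powers of $V$, and by naturality for subquotients of their direct sums. Since $\cB_d$ preserves the weight spaces of $W\td$, this proves (1). If $B\subset A\subset (V_m\te)^{\oplus s}$ are submodules, then $\xi(SA/SB)=A/B$, which proves (2). Finally, a weight of $W\td$ has at most $de$ nonzero entries, which proves (3).
\end{proof}

The next observation is the one behind \cite[Proposition 6.12]{BK}.

\begin{lem}\label{lem:copies}
If $W$ is a direct summand of $G^{\oplus s}$, then every indecomposable $\cB_d$-summand of $W\td$ occurs in $(G^{\oplus d})\td$.
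\end{lem}

\begin{proof}
The module $W\td$ is a summand of $(G^{\oplus s})\td=G\td\otimes (k^s)\td$, where $\cB_d$ permutes the factors of $(k^s)\td$. This splits according to the $S_d$-orbits on $\{1,\dots,s\}^d$, and each orbit involves at most $d$ letters.
\end{proof}

\subsection{Quantum polynomial functors}

The categories $\pde$ and $\pcirc$ were described in the introduction; see \cite[Definitions 3.1 and 3.2]{BK}. The functor represented by an $e$-Hecke pair $G$ is
\[
\Gamma^{d,G}_{q,e}:W\mapsto\Hom_{\cB_d}(G\td,W\td).
\]
The category $\pde$ is \emph{finitely generated} if one of these is a projective generator \cite[Definition 6.2 and Remark 6.3]{BK}.

\begin{defn}
A family of modules over a $k$-algebra is \emph{of finite type} if only finitely many isomorphism classes of indecomposable modules occur as direct summands of its members.
\end{defn}

By the Krull--Schmidt theorem, this property is preserved when we apply a linear functor, or pass to direct summands or finite direct sums of members.

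\begin{prop}\label{prop:criterion}
Let $\mathcal P$ be $\pde$ or $\pcirc$, and consider the family of $\cB_d$-modules $W\td$ with $W$ in its domain.
\begin{enumerate}
\item If the family is of finite type, then $\mathcal P$ is equivalent to the module category of a finite dimensional algebra. Otherwise $\mathcal P$ has infinitely many simple objects.
\item Let $\mathcal P=\pde$. If the family is of finite type, then there is an $e$-Hecke pair $G$ such that $G\td$ contains all its indecomposable summands, and for any such $G$ the functor $\Gamma^{d,G}_{q,e}$ is a projective generator. Otherwise $\pde$ has no projective generator.
\end{enumerate}
\end{prop}

\begin{proof}
A functor in $\mathcal P$ extends uniquely to the category $\mathcal C$ of direct summands of finite direct sums of the $W\td$. If $\mathcal C$ has an additive generator $N$, then $\Hom_{\cB_d}(N,-)$ is a projective generator, and evaluation at $N$ is an equivalence with the category of $\End_{\cB_d}(N)$-modules. In general, for each indecomposable $N\in\mathcal C$, the functor $P_N=\Hom_{\cB_d}(N,-)$ is the projective cover of a simple functor $S_N$, which vanishes on every indecomposable other than $N$. This proves (1).

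In (2), suppose first that finitely many $W_j\td$ contain all the indecomposables. By Lemma \ref{lem:trunc} we may take the $W_j$ to have the same rank, and then $G=\bigoplus_jW_j$ is as required.

Now suppose that there are infinitely many indecomposables $N$ and that $P$ is a projective generator. Then $P$ maps onto every finite sum of distinct $S_N$, and hence onto the corresponding sum of the $P_N$. Let $E$ be an injective cogenerator for $S_q(de;e)$. By Lemma \ref{lem:trunc}, each $N$ is a summand of some $W\td$ with $W$ of rank $de$, so it embeds in some $(E^{\oplus s})\td$. Lemma \ref{lem:copies} gives $P_N(E^{\oplus d})\neq0$ for every $N$. Thus $P(E^{\oplus d})$ is infinite dimensional, a contradiction.
\end{proof}

\section{Sufficient conditions for finite generation}\label{sec:positive}

\begin{prop}\label{prop:easy}
If $d\leq2$ or $\ell=1$, then $\pde$ is finitely generated.
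\end{prop}

\begin{proof}
We check that the $W\td$ form a family of finite type. This is trivial for $d=1$.

Let $d=2$. The operator $\Omega_{V\te,V\te}$ is the action of an element of $\cH_{2e}$ that does not depend on $n$. Let $p$ be the minimal polynomial of this element. By naturality, $p(\Omega_{A,B})=0$ for all polynomial modules $A,B$ of degree $e$. So every $W^{\otimes2}$ is a module over $k[T_1]/(p(T_1^2))$, which has finitely many indecomposable modules.

Let $\ell=1$. By \eqref{eq:triangular}, the action on $W\td$ factors through $S_d$, and it permutes up to sign the tensor products of vectors from a weight basis. So $W\td$ is a direct sum of modules induced from $\{\pm1\}$-valued characters of subgroups of $S_d$. There are finitely many such modules.
\end{proof}

For $\ell\geq2$, the algebra $S_q(m;e)$ is semisimple if $e<\ell$. By the classification of Erdmann and Nakano \cite{EN01}, restated in \cite[\S 7.2]{LNX}, it has finite representation type if $e<2\ell$. Their theorem is stated over an algebraically closed field, but finite representation type descends to $k$. Indeed, if two indecomposable modules acquire a common summand over $\bar k$, they do so over a finite extension, and restricting scalars shows that they are isomorphic.

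\begin{prop}\label{prop:small}
Suppose $\ell\geq 2$, $e<2\ell$ and $m\geq de$. Let $G$ be the direct sum of the indecomposable $S_q(m;e)$-modules, one from each isomorphism class. Then $\Gamma_{q,e}^{d,G^{\oplus d}}$ is a projective generator of $\pde$. If $e<\ell$, the same holds with $G=V_m\te$.
\end{prop}

\begin{proof}
In both cases every $S_q(m;e)$-module is a summand of some $G^{\oplus s}$. For $e<\ell$ this is because $V_m\te$ is a faithful module over a semisimple algebra. By Lemmas \ref{lem:trunc} and \ref{lem:copies}, every indecomposable summand of any $W\td$ occurs in $(G^{\oplus d})\td$. Now apply Proposition \ref{prop:criterion}.
\end{proof}

The case $e<\ell$ extends \cite[Theorem 6.13]{BK}, with the same generator, to all characteristics and to roots of unity of sufficiently large order.

\section{Double braidings on three strands}\label{sec:three}

In this section and the next we assume $2\leq\ell<\infty$. The polynomial ring $\cA=k[y_1,y_2]$ acts on a tensor product of three modules $A\otimes B\otimes C$ by
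\[
y_1=\Omega_{A,B}\otimes1,\qquad y_2=\Omega_{A\otimes B,C}.
\]
These are the actions of the commuting pure braids $T_1^2$ and $T_2T_1^2T_2$. They commute with the quantum group, so weight spaces are $\cA$-summands.

\subsection{Determinants and Frobenius twists}

\begin{lem}\label{lem:transparent}
Let $J\neq 0$ be a module whose double braidings with $A$, $B$ and $C$ are scalars. Tensoring one of the three factors with $J$ replaces the $\cA$-module $A\otimes B\otimes C$ by a direct sum of $\dim J$ copies of itself, with $y_1$ and $y_2$ rescaled. The rescaling depends only on the three scalars.
\end{lem}

\begin{proof}
Draw the two pure braids with the chosen strand doubled, and label the new strand by $J$. Changing a crossing of $J$ with $A$, $B$ or $C$ multiplies the operator by one of the given scalars or its inverse. So we may assume that the new strand lies above all the others. Conjugate by the braiding that moves $J$ over the other factors to the far left. By naturality, $y_i$ becomes $1_J\otimes y_i$.
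\end{proof}

If $\Omega_{J,V}$ is a scalar $c$, then $\Omega_{J,A}=c^r$ for every polynomial module $A$ of degree $r$. We use the lemma for two modules $J$. The first is $D$, whose double braidings with $V$ and $U$ are scalars because $D\otimes V$ and $D\otimes U$ are absolutely simple.

The second is the Frobenius twist $V^{[1]}$, which is the span of $v_1^\ell,\dots,v_n^\ell$ in the quantum symmetric algebra of $V$. It is a submodule by the $q$-binomial theorem, since the terms of the coaction on $v_i$ commute with each other up to powers of $q^2$. Thus $V^{[1]}$ is a subquotient of $V^{\otimes\ell}$. Its weights are $\ell\epsilon_1,\dots,\ell\epsilon_n$, so the weight spaces of $V^{[1]}\otimes V$ are one dimensional. Then \eqref{eq:triangular} and $q^{2\ell}=1$ give $\Omega_{V^{[1]},V}=1$.

\subsection{Tensoring with the dual of the defining module}

For $f:A\to M\otimes U$, let $\hat f=(1\otimes\ev)(f\otimes1):A\otimes V\to M$ be the adjoint map, so that $f=(\hat f\otimes1)(1\otimes\coev)$. For a module $M$, put
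\[
\partial M=\im(\Omega_{M,U}-1)\subset M\otimes U .
\]

\begin{lem}\label{lem:partial}
\begin{enumerate}
\item If $M$ is polynomial of degree $r\geq 1$, then $\partial M$ is polynomial of degree $r-1$.
\item If $A$ is polynomial of degree less than $n$, then every map $f:A\to M\otimes U$ has image in $\partial M$.
\item There is a constant $\kappa\in k^\times$ such that $\widehat{\Omega_{M,U}f}=\kappa\,\hat f\,\Omega_{A,V}^{-1}$ for every map $f:A\to M\otimes U$.
\end{enumerate}
\end{lem}

\begin{proof}
The adjoints of $R_{U,V}$ and $R_{V,U}^{-1}$ are $(\ev\otimes1)(1\otimes R^{-1})$ and $(\ev\otimes1)(1\otimes R)$. Since $R-R^{-1}=q-q^{-1}$, we get
\[
R_{U,V}-R_{V,U}^{-1}=-(q-q^{-1})\coev\circ\ev .
\]
We also have $\Omega_{A\otimes V,U}=(1\otimes R_{U,V})(\Omega_{A,U}\otimes1)(1\otimes R_{V,U})$ for any module $A$. Together these give the following identity of maps $A\otimes U\otimes V\to A\otimes V\otimes U$:
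\begin{equation}\label{eq:skein}
(\Omega_{A\otimes V,U}-1)(1\otimes R_{V,U}^{-1})=(1\otimes R_{U,V})\big((\Omega_{A,U}-1)\otimes1\big)-(q-q^{-1})\,1\otimes(\coev\circ\ev).
\end{equation}

(1) The images of the two terms on the right are isomorphic to $\partial A\otimes V$ and $A$. As $\partial k=0$, the claim follows by induction for $M=V^{\otimes r}$. The functor $\partial$ is additive and preserves injections and surjections, so the claim holds in general.

(2) Let $a\in A$ have weight $\alpha$, and choose $j$ with $\alpha_j=0$. The weight of $a\otimes v_j^*$ has a negative entry, so $(\Omega_{A,U}-1)(a\otimes v_j^*)=0$ by (1). Apply \eqref{eq:skein} to $a\otimes v_j^*\otimes v_j$. Since $q^2\neq1$, we find that $a\otimes\coev(1)\in\partial(A\otimes V)$. Hence $f(a)\in(\hat f\otimes1)\,\partial(A\otimes V)\subset\partial M$.

(3) The space $\Hom(U\otimes V,k)$ is one dimensional, so $\ev\circ\Omega_{U,V}=\kappa\ev$ for some $\kappa\neq0$. On $M\otimes U\otimes V$ the full twist can be written in two ways:
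\[
(\Omega_{M,U}\otimes1)\,\Omega_{M\otimes U,V}=\Omega_{M,U\otimes V}\,(1\otimes\Omega_{U,V}).
\]
Compose with $1\otimes\ev$ on the left and with $f\otimes1$ on the right. By naturality of $\Omega$, the result is $\widehat{\Omega_{M,U}f}\,\Omega_{A,V}=\kappa\hat f$.
\end{proof}

\subsection{Jucys--Murphy elements}

We now give two ways of recovering Jucys--Murphy elements from a tensor product of three modules of the same degree $e\geq4$. In the second, $S^\nu$ is the left Specht module of an $\ell$-core $\nu$. It is simple and projective, and it is the only simple module in its block.

\begin{prop}\label{prop:down}
Let $n=e+1$ and $X=\Lambda^e$, and let $\alpha$ be a composition of $e-2$. Let $\cM$ be a family of $S_q(n;e)$-modules such that the $\cA$-modules $M\otimes X\otimes X$, $M\in\cM$, form a family of finite type. Then so do the $\cA$-modules $\Hom(\Gamma^{(\alpha,1,1)},M)$, where $y_1$ and $y_2$ act by precomposition with $L_e^{-1}$ and $L_{e-1}^{-1}$.
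\end{prop}

\begin{proof}
Since $X\cong U\otimes D$, Lemma \ref{lem:transparent} shows that the $M\otimes U\otimes U$ form a family of finite type. The same is then true of their images under $(y_2-1)(y_1-1)$. These images are the modules $\partial\partial M$, which are polynomial of degree $e-2$. So the weight spaces $\Hom(\Gamma^\alpha,\partial\partial M)$ form a family of finite type as well.

Let $f:\Gamma^\alpha\to M\otimes U\otimes U$ be any map. By Lemma \ref{lem:partial}(2), its adjoint $\hat f$ has image in $\partial M$. Therefore $f$ has image in $\partial M\otimes U$, and so in $\partial\partial M$ by the same lemma. Hence
\[
\Hom(\Gamma^\alpha,\partial\partial M)=\Hom(\Gamma^\alpha,M\otimes U\otimes U)\cong\Hom(\Gamma^\alpha\otimes V\otimes V,M).
\]
We have $\Gamma^\alpha\otimes V\otimes V=\Gamma^{(\alpha,1,1)}$. By Lemma \ref{lem:partial}(3), the operators $y_1$ and $y_2$ correspond to precomposition with $\kappa L_e^{-1}$ and $\kappa L_{e-1}^{-1}$. Rescaling them does not affect finite type.
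\end{proof}

\begin{prop}\label{prop:up}
Let $n=e+2$, and write $M'$ for the truncation of $M$ to $\{1,\dots,e-1\}$. Let $X=V_{e-1}\otimes D$, a module of rank $e-1$ and degree $e$. Let $\nu$ be an $\ell$-core of size $e+2$ with at most $e-1$ rows. Let $\cM$ be a family of $S_q(n;e)$-modules such that the $\cA$-modules $M'\otimes X\otimes X$, $M\in\cM$, form a family of finite type. Then so do the $\cA$-modules $\sch M\otimes_{\cH_e}S^\nu$, where $y_1$ and $y_2$ act on $S^\nu$ by $L_{e+1}$ and $L_{e+2}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:transparent}, the $M'\otimes V_{e-1}\otimes V_{e-1}$ form a family of finite type. Their $\nu$-weight spaces are the modules $\Hom(\Gamma^\nu,M\otimes V\otimes V)$, by Lemma \ref{lem:trunc}(1).

Write $S^\nu\cong\cH_{e+2}\eta$ for a primitive idempotent $\eta$. The right Specht module $\eta\cH_{e+2}$ is a subquotient of $x_\nu\cH_{e+2}$ and lies in a semisimple block, so it is a direct summand. Hence $\eta V^{\otimes(e+2)}$ is a direct summand of $\Gamma^\nu$. It follows that the $\nu$-weight space has the $\cA$-summand
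\[
\Hom(\eta V^{\otimes(e+2)},M\otimes V\otimes V)=\sch(M\otimes V\otimes V)\eta\cong\sch M\otimes_{\cH_e}S^\nu ,
\]
where we used \eqref{eq:ind}. The action is as stated, because $y_i(g\otimes1\otimes1)=(g\otimes1\otimes1)L_{e+i}$ for $g\in\sch M$.
\end{proof}

\section{Endomorphism algebras in weight two}\label{sec:hecke}

Let $\cK=k[t_1,t_2]/(t_1,t_2)^2$.

\begin{defn}
Two elements $u_1,u_2$ of a finite dimensional commutative local $k$-algebra $C$ are \emph{independent} if there is a homomorphism $C\to\cK$ under which their images generate $\cK$.
\end{defn}

We find independent Jucys--Murphy elements by deforming the Hecke algebra. Let $\cO=k[[h]]$, with fraction field $\F$ and valuation $v$, and put $z=q^2(1+h)$.

\subsection{A criterion for independence}

\begin{lem}\label{lem:order}
Let $\Theta$ be a finite set, and let $\widetilde C$ be an $\cO$-subalgebra of the algebra of functions $\Theta\to\cO$. Suppose $\widetilde C$ contains the functions $u_i(\theta)=z^{c_i(\theta)}$ for $i=1,2$, where each $c_i:\Theta\to\mathbb Z$ is constant modulo $\ell$. Suppose there are $w_\theta\in\F^\times$ such that
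\begin{equation}\label{eq:integral}
\sum_{\theta\in\Theta}w_\theta f(\theta)\in\cO\qquad\text{for all }f\in\widetilde C .
\end{equation}
Assume one of the following.
\begin{enumerate}
\item[(a)] $|\Theta|=4$, all $v(w_\theta)\leq-2$, and the points $(c_1(\theta),c_2(\theta))$ are not all on one line in $k^2$.
\item[(b)] $\Theta=\{0,1,2\}$, $v(w_0)=v(w_1)=-v(z^{2\ell}-1)$, $v(w_2)=-1$, and
\[
c_1(1)-c_1(0)=2\ell,\qquad c_1(2)=c_1(0),\qquad c_2(2)-c_2(0)=-\ell .
\]
\end{enumerate}
Then $\widetilde C/h\widetilde C$ is local, and the images of $u_1,u_2$ in it are independent.
\end{lem}

\begin{proof}
As $\cO$ is complete, $\widetilde C$ is a product of local rings. Let $\varepsilon\in\widetilde C$ be a nonzero idempotent, with support $\Theta'$. We show that $\varepsilon=1$.

In case (b), every $w_\theta$ has a pole, so \eqref{eq:integral} forces $|\Theta'|\geq2$. The same would hold for $1-\varepsilon$ if it were nonzero, which is impossible.

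In case (a), let $-s\leq-2$ be the least valuation of the $w_\theta$ with $\theta\in\Theta'$. Let $\bar w_\theta\in k$ be the reduction of $h^sw_\theta\varepsilon(\theta)$. The scalar $\zeta_i=q^{2c_i(\theta)}$ does not depend on $\theta$, and
\[
\zeta_i^{-1}u_i(\theta)-1\equiv c_i(\theta)h\pmod{h^2}.
\]
Applying \eqref{eq:integral} to $\varepsilon$ and to $\varepsilon(\zeta_i^{-1}u_i-1)$ gives
\[
\sum_\theta\bar w_\theta=\sum_\theta\bar w_\theta c_1(\theta)=\sum_\theta\bar w_\theta c_2(\theta)=0 .
\]
So $\Theta'$ supports a nonzero solution of this linear system. The system has rank three, so its solutions form a line. Therefore $\Theta\setminus\Theta'$ supports no nonzero solution, and $\varepsilon=1$.

Thus $\widetilde C$ is local, and $\chi(f)=f(\theta)\bmod h$ does not depend on $\theta$. Suppose $b\geq1$ and $f(\theta)\equiv f(\theta_0)\pmod{h^b}$ for all $f\in\widetilde C$. Then
\[
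\delta(f)=h^{-b}\big(f(\theta)-f(\theta_0)\big)\bmod h
\]
vanishes on $h\widetilde C$ and satisfies $\delta(fg)=\chi(f)\delta(g)+\delta(f)\chi(g)$. It suffices to find two such maps $\delta_1,\delta_2$ for which the matrix $(\delta_j(u_i))$ is invertible, since then $\chi+\delta_1t_1+\delta_2t_2$ is the required homomorphism.

In case (a), choose $\theta_0,\theta_1,\theta_2$ giving non-collinear points, and take $b=1$ for both $\theta_1$ and $\theta_2$. Then $\delta_j(u_i)=\zeta_i(c_i(\theta_j)-c_i(\theta_0))$, which is an invertible matrix.

In case (b), apply \eqref{eq:integral} to $f-f(0)$. Since $w_2(f(2)-f(0))\in\cO$, we obtain $f(1)\equiv f(0)\pmod{h^{b_1}}$ with $b_1=v(z^{2\ell}-1)$. Take $\theta_0=0$, and define $\delta_1$ by $(\theta,b)=(1,b_1)$ and $\delta_2$ by $(\theta,b)=(2,1)$. Then $\delta_1(u_1)\neq0$ and $\delta_2(u_1)=0$. Also $\delta_2(u_2)\neq0$, because $\ell\neq0$ in $k$.
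\end{proof}

\subsection{Three families of modules}

Let $\tH_r$ be the Hecke algebra over $\cO$ with generators $G_i$ satisfying $(G_i-z)(G_i+1)=0$. It reduces to $\cH_r$ by $G_i\mapsto qT_i$, and $L_j$ lifts to $z^{1-j}G_{j-1}\cdots G_1G_1\cdots G_{j-1}$. We use the following facts from \cite{Mat,GP}.

The algebra $\F\otimes\tH_r$ is split semisimple. It has orthogonal primitive idempotents $E_{\mathfrak t}$, indexed by standard tableaux, with $L_jE_{\mathfrak t}=z^{c}E_{\mathfrak t}$, where $c$ is the content (column minus row) of the node containing $j$. The \emph{residue} of a node is its content modulo $\ell$. The trace $\tau:\tH_r\to\cO$ with $\tau(G_w)=\delta_{w,1}$ satisfies $\tau(E_{\mathfrak t})=1/s_\lambda$ for $\mathfrak t$ of shape $\lambda$. Up to a power of $z$, the Schur element $s_\lambda$ is the product of the quantum integers $[a]=(z^a-1)/(z-1)$ over the hook lengths $a$ of $\lambda$. Here $v([a])>0$ if and only if $\ell$ divides $a$, and $v([\ell])=1$. The number of hook lengths divisible by $\ell$ is the \emph{weight} of $\lambda$, and it depends only on the multiset of residues of $\lambda$. Finally, the endomorphism algebra of a permutation module commutes with reduction modulo $h$.

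\begin{prop}\label{prop:first}
Let $(e,m)$ be $(2\ell,1)$ or $(2\ell+1,\ell+1)$, and let $x=x_{(m,1^{e-m})}$. There is a joint generalized eigenspace $Y$ for left multiplication by $L_{m+1},\dots,L_e$ on $x\cH_e$ such that $\End_{\cH_e}(Y)$ is commutative and local, and $L_{e-1},L_e$ are independent in it.
\end{prop}

\begin{proof}
We specify $Y$ by a sequence of residues $i_{m+1},\dots,i_e$, the eigenvalue of $L_j$ being $q^{2i_j}$. Put $\tilde x=\sum_{w\in S_m}G_w$. The decomposition into joint generalized eigenspaces lifts to $\cO$, so $Y$ lifts to a summand $\widetilde Y$ of $\tilde x\tH_e$. We have $\tilde x=[m]!\sum E_{\mathfrak t}$, summed over the standard tableaux with $1,\dots,m$ in the first row. Therefore
\[
\F\otimes\widetilde Y=\bigoplus_{\mathfrak t\in\Theta}E_{\mathfrak t}(\F\otimes\tH_e),
\]
where $\Theta$ consists of those tableaux that also have the prescribed residues.

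In each case below the tableaux in $\Theta$ have distinct shapes $\lambda(\mathfrak t)$. So $\widetilde C=\End(\widetilde Y)$ is an algebra of functions $\Theta\to\cO$, and $\widetilde C/h\widetilde C=\End(Y)$. Extend $f\in\widetilde C$ by zero to an endomorphism of $\tilde x\tH_e$. It sends $\tilde x$ to $[m]!\sum_{\mathfrak t\in\Theta}f(\mathfrak t)E_{\mathfrak t}$, which therefore lies in $\tH_e$. Applying $\tau$ gives \eqref{eq:integral} with $w_{\mathfrak t}=[m]!/s_{\lambda(\mathfrak t)}$. We apply Lemma \ref{lem:order} with $(u_1,u_2)=(L_{e-1},L_e)$, so that $c_1$ and $c_2$ are the contents of $e-1$ and $e$.

\emph{Case $e=2\ell$.} Prescribe for $1,\dots,e$ the residues
\[
0,-1,\dots,2-\ell,\qquad 1,2,\dots,\ell-1,\qquad 0,1 .
\]
Let $\ell\geq3$. The first $\ell-1$ entries must fill a column. The entry $\ell$ cannot extend this column, since $(1^\ell)$ has no addable node of residue $2$. So the next $\ell-1$ entries fill the first row, and we reach the hook $(\ell,1^{\ell-2})$. Each of the last two entries then has two possible positions. For $\ell=2$ the sequence is $0,1,0,1$, and again there are four tableaux:
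\[
\begin{array}{c|c}
\text{shape }(\ell\geq3)&(c_1,c_2)\\ \hline
(\ell+2,1^{\ell-2})&(\ell,\ \ell+1)\\
(\ell+1,1^{\ell-1})&(\ell,\ 1-\ell)\\
(\ell,3,1^{\ell-3})&(0,\ 1)\\
(\ell,2,1^{\ell-2})&(0,\ 1-\ell)
\end{array}
\qquad\qquad
\begin{array}{c|c}
\text{shape }(\ell=2)&(c_1,c_2)\\ \hline
(4)&(2,\ 3)\\
(3,1)&(2,\ -1)\\
(2,1,1)&(-2,\ 1)\\
(1^4)&(-2,\ -3)
\end{array}
\]
The first shape has hooks of lengths $\ell$ and $2\ell$, so all four have weight two and $v(w_{\mathfrak t})\leq-2$. In both tables the last three points are not collinear in $k^2$, as $\ell\neq0$ in $k$. Thus condition (a) holds.

\emph{Case $e=2\ell+1$.} Prescribe for $\ell+2,\dots,e$ the residues $-1,-2,\dots,-\ell$. The first $\ell-2$ of these entries must go down the first column, because the other addable nodes have residue $0$ or $1$. This gives the hook $(\ell+1,1^{\ell-2})$. The last two entries have residues $1$ and $0$, and there are three tableaux:
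\[
\begin{array}{c|c|c|c}
\theta&\text{shape}&(c_1,c_2)&\text{hook lengths divisible by }\ell\\ \hline
0&(\ell+1,2,1^{\ell-2})&(1-\ell,\ 0)&\ell,\ 2\ell\\
1\ \ (\ell\geq3)&(\ell+2,2,1^{\ell-3})&(\ell+1,\ 0)&\ell,\ 2\ell\\
1\ \ (\ell=2)&(5)&(3,\ 4)&\ell,\ 2\ell\\
2&(\ell+1,1^{\ell})&(1-\ell,\ -\ell)&\ell,\ \ell
\end{array}
\]
Since $v([\ell+1]!)=1$, condition (b) holds.
\end{proof}

\begin{prop}\label{prop:second}
Let $e=2\ell+r$ with $2\leq r\leq\ell-1$, and let $\nu=(\ell+r,r+1,1^{\ell+1-r})$. Then $\nu$ is an $\ell$-core of size $e+2$ with at most $e-1$ rows. There is a joint generalized eigenspace $Y$ of $L_{e+1},L_{e+2}$ on $S^\nu$ such that $Y$ is a projective $\cH_e$-module, $\End_{\cH_e}(Y)$ is commutative and local, and $L_{e+1},L_{e+2}$ are independent in it.
\end{prop}

\begin{proof}
The hook lengths in the first column of $\nu$ are $2\ell+2$, $\ell+2$ and $\ell+1-r,\dots,2,1$. If one of these numbers is at least $\ell$, then subtracting $\ell$ from it gives another. So $\nu$ is an $\ell$-core. It has $\ell+3-r\leq e-1$ rows.

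The projective module $S^\nu$ lifts to a projective $\tH_{e+2}$-module, which is a lattice in the Specht module over $\F$. Let $\widetilde Y$ be the summand on which $L_{e+1}$ and $L_{e+2}$ have residues $r-2$ and $r-1$, and let $Y$ be its reduction. It is projective over $\tH_e$, since $\tH_{e+2}$ is free over $\tH_e$.

The removable nodes of $\nu$ have contents $\ell+r-1$, $r-1$ and $r-2-\ell$. By the branching rule, $\F\otimes\widetilde Y$ is the direct sum of the Specht modules of the following four shapes, where $c_1$ and $c_2$ are the contents of $e+1$ and $e+2$:
\[
\begin{array}{c|c}
\text{shape}&(c_1,c_2)\\ \hline
(\ell+r-2,\ r+1,\ 1^{\ell+1-r})&(\ell+r-2,\ \ell+r-1)\\
(\ell+r-1,\ r+1,\ 1^{\ell-r})&(r-2-\ell,\ \ell+r-1)\\
(\ell+r,\ r-1,\ 1^{\ell+1-r})&(r-2,\ r-1)\\
(\ell+r,\ r,\ 1^{\ell-r})&(r-2-\ell,\ r-1)
\end{array}
\]
So $\widetilde C=\End_{\tH_e}(\widetilde Y)$ is an algebra of functions on this set of shapes. By projectivity, $\widetilde C/h\widetilde C=\End_{\cH_e}(Y)$.

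Write $\widetilde Y$ as a summand of a free module, and represent $f\in\widetilde C$, extended by zero, by a matrix over $\tH_e$. Applying $\tau$ to the trace of this matrix gives $\sum_\lambda f(\lambda)/s_\lambda\in\cO$. The last shape has hooks of length $\ell$ at the nodes $(1,r+1)$ and $(2,1)$. The four shapes have the same residues, so $v(s_\lambda)\geq2$ for each of them. The last three points are not collinear in $k^2$. Thus Lemma \ref{lem:order}(a) applies with $w_\lambda=1/s_\lambda$.
\end{proof}

\section{Representability}\label{sec:rep}

\subsection{The category $\pde$}

\begin{prop}\label{prop:family}
Let $2\leq\ell<\infty$ and $e\geq2\ell$. There are an $e$-Hecke pair $X$ and a family of $e$-Hecke pairs $M$, all of the same rank, such that the $\cA$-modules $M\otimes X\otimes X$ do not form a family of finite type.
\end{prop}

\begin{proof}
Replacing $M$ and $X$ by $M\otimes V^{[1]}$ and $X\otimes V^{[1]}$ increases $e$ by $\ell$. By Lemma \ref{lem:transparent}, it does not affect finite type. So we may assume $2\ell\leq e<3\ell$. We first construct a projective module $Z$, together with a homomorphism from $\cA$ to $C=\End(Z)$.

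If $e=2\ell$ or $e=2\ell+1$, take $n$ and $X$ as in Proposition \ref{prop:down}, and put $M'=M$. Take $m$ and $Y$ as in Proposition \ref{prop:first}. Let $Z$ be the corresponding joint generalized eigenspace in $\Gamma^{(m,1^{e-m})}$. Then $\sch Z=Y$, so $C=\End_{\cH_e}(Y)$. Send $y_1,y_2$ to $L_e^{-1},L_{e-1}^{-1}$. Then $\Hom(Z,M)$ is an $\cA$-summand of $\Hom(\Gamma^{(m,1^{e-m})},M)$.

If $e\geq2\ell+2$, take $n$, $X$ and $M'$ as in Proposition \ref{prop:up}, and take $\nu$ and $Y$ as in Proposition \ref{prop:second}. The projective module $Y$ is indecomposable, so $Y\cong\cH_e\varepsilon$ for a primitive idempotent $\varepsilon$. Put $Z=\varepsilon V\te$. Then $C=\varepsilon\cH_e\varepsilon\cong\End_{\cH_e}(Y)$, the latter being commutative. Send $y_1,y_2$ to the endomorphisms $L_{e+1},L_{e+2}$ of $Y$. Then $\Hom(Z,M)\cong\sch M\otimes_{\cH_e}Y$ is an $\cA$-summand of $\sch M\otimes_{\cH_e}S^\nu$.

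In both cases $C$ is commutative, and there is a homomorphism $C\to\cK$ such that the composite $\cA\to C\to\cK$ is surjective. For a $\cK$-module $N$, define
\begin{equation}\label{eq:MN}
M_N=Z\otimes_CN .
\end{equation}
Since $Z$ is projective, $\Hom(Z,M_N)\cong C\otimes_CN\cong N$.

For $s\geq1$, let $N_s=k^s\oplus k^s$, where $t_1$ and $t_2$ kill the second summand and map the first to the second by the identity and by a nilpotent Jordan block. These Kronecker modules are indecomposable over $\cK$, and hence over $\cA$. So the $\cA$-modules $\Hom(Z,M_{N_s})$ do not form a family of finite type. By Proposition \ref{prop:down} or \ref{prop:up}, neither do the $M'_{N_s}\otimes X\otimes X$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be any field, let $q\in k^\times$, and let $\ell$ be the multiplicative order of $q^2$. For positive integers $d$ and $e$, the following are equivalent.
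\begin{enumerate}
\item $\pde$ is finitely generated.
\item $\pde$ has a projective generator.
\item $\pde$ is equivalent to the module category of a finite dimensional algebra.
\item $\pde$ has finitely many simple objects up to isomorphism.
\item $d\leq2$, or $\ell=1$, or $e<2\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion}, each of (1)--(4) holds if and only if the $\cB_d$-modules $W\td$ form a family of finite type. By Propositions \ref{prop:easy} and \ref{prop:small}, (5) implies (1).

Suppose that (5) fails. Take $M$ and $X$ from Proposition \ref{prop:family}, and let $W=M\oplus X$. Since $d\geq3$, we can restrict $W\td$ to $\cA$ along $y_1\mapsto T_1^2$ and $y_2\mapsto T_2T_1^2T_2$. This restriction has $M\otimes X\otimes X$ as a direct summand. Hence the $W\td$ do not form a family of finite type.
\end{proof}

For $\ell\geq2$ and $n\geq3$, the algebra $S_q(n;e)$ has finite representation type exactly when $e<2\ell$ \cite{EN01}. So the theorem can be restated as follows.

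\begin{cor}
Suppose $q^2\neq1$, $d\geq3$ and $n\geq3$. Then $\pde$ is finitely generated if and only if $S_q(n;e)$ has finite representation type.
\end{cor}

\subsection{The category $\pcirc$}

\begin{thm}\label{thm:circ}
The category $\pcirc$ is equivalent to the module category of a finite dimensional algebra if and only if \eqref{eq:cond} holds or $k$ is finite. Otherwise it has infinitely many simple objects.
\end{thm}

\begin{proof}
We use Proposition \ref{prop:criterion}(1). If \eqref{eq:cond} holds, the relevant family is contained in a family of finite type. If $k$ is finite, then $V_{de}\te$ has finitely many subquotients, and the family is of finite type by Lemma \ref{lem:trunc}.

Suppose that $k$ is infinite and \eqref{eq:cond} fails. We show that the modules $W$ in the proof of Theorem \ref{thm:main} can be chosen to be subquotients of $V\te$. Since $V^{[1]}$ is a subquotient of $V^{\otimes\ell}$, we may assume $2\ell\leq e<3\ell$. We keep the notation of the proof of Proposition \ref{prop:family}.

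In \eqref{eq:MN}, use the modules $N=\cK/(t_1-ct_2)$ for $c\in k$ in place of the $N_s$. They are indecomposable and pairwise non-isomorphic. They are also cyclic, so each $M_N$ is a quotient of $Z$. It therefore suffices to show that $Z'\oplus X$ is a subquotient of $(V')\te$. The module $X$ is a composition factor of $(V')\te$.

Let $\ell\geq3$ and $e\neq2\ell+1$. Then $Y$ is an indecomposable projective module, and the multiplicity of $Z$ as a summand of $V\te$ is the dimension of the simple head of $Y$. If this head were one dimensional, it would lift to the trivial or the sign representation, and $(e)$ or $(1^e)$ would appear in our table of shapes. It does not, so $Z$ occurs at least twice. Hence $X$ is a composition factor of a complement of one copy of $Z'$, as required.

Let $\ell\geq3$ and $e=2\ell+1$. Then $T_1$ acts by $q$ on $Z\subset V\te$ and by $-q^{-1}\neq q$ on $X=\Lambda^e\subset V\te$. So the sum of these submodules is direct.

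Finally let $\ell=2$, so that $e$ is $4$ or $5$ and $X=\Lambda^e$. Write $V\te=P_+^e\oplus P_-^e$ according to the generalized eigenvalue $\pm1$ of $L_3$. By construction $Z\subset P_+^e$. The module $\sch P_-^4$ is induced from the block of $\cH_3$ containing $S^{(2,1)}$, so it has $S^{(3,1)}$ as a subquotient. Since $1+q^2+q^4+q^6=0$, this Specht module has a one dimensional composition factor. There is only one such $\cH_4$-module, namely $\sch\Lambda^4$. As $\sch$ distinguishes the simple modules that it does not kill, $\Lambda^4$ is a composition factor of $P_-^4$. Then $\Lambda^5\subset\Lambda^4\otimes V$ is a composition factor of $P_-^5=P_-^4\otimes V$. In both cases $Z\oplus X$ is a subquotient of $V\te$.
\end{proof}

\subsection{Remarks}

\begin{rem}
In \cite[Remark 2.8]{BK}, $e$-Hecke pairs are also described as direct sums of subquotients of $V_n\te$. At roots of unity this class can be smaller than the one given by the definition. Over an infinite field the distinction does not affect the criterion \eqref{eq:cond}, because the proof of Theorem \ref{thm:circ} provides counterexamples that are themselves subquotients.
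\end{rem}

\begin{rem}
Let $q$ be a primitive $\ell$-th root of unity with $\ell>1$ odd. In \cite[\S 8.2]{BK}, precomposition with the Frobenius twist is defined on $\mathcal P^d_{q,\ell}$. By Theorem \ref{thm:main}, this category is finitely generated for all $d$. The higher twists proposed there would be precomposed with functors in $\mathcal P^d_{q,\ell^r}$ for $r\geq2$. These categories have no projective generator once $d\geq3$.
\end{rem}

\begin{rem}
For $\ell\leq e<2\ell$, the generator of Proposition \ref{prop:small} uses all indecomposable $S_q(m;e)$-modules. We have not determined whether the pair $(V_m\te)^{\oplus d}$ of \cite[Theorem 6.13]{BK} is already enough in this range.
\end{rem}

\end{document}
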